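\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cof}{\operatorname{cf}}
\newcommand{\lek}{\leq_{\K}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\dnf}{\mathrel{\downarrow}}

\title[Limit models without amalgamation]{Limit models are isomorphic above the Hanf number in categorical classes with no maximal models}
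\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah and Villaveces claimed in 1999 that, under GCH and instances of diamond, limit models are unique below the categoricity cardinal of an abstract elementary class (AEC) with no maximal models. Their proof has a gap. We prove the claim for regular categoricity cardinals, in all sizes from some point below the Hanf number on.

\medskip\noindent\textbf{Theorem.}
Assume GCH. Let $\K$ be an AEC with no maximal models that is categorical in a regular cardinal $\lambda$. There is $\chi<\beth_{(2^{\LS(\K)})^+}$ such that for every $\mu\in[\chi,\lambda)$ for which the weak diamond holds on $S^{\mu^+}_{\cof(\mu)}$, any two limit models over the same $M\in\K_\mu$ are isomorphic over $M$.

\medskip
We assume no amalgamation, tameness or finite character, and nothing about unions of chains of limit models. The proof does not use reduced or full towers.
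\end{abstract}

\maketitle

\section{Introduction}

A \emph{$(\mu,\delta)$-limit model over $M$} is obtained from a model $M$ of size $\mu$ by taking universal extensions $\delta$ times. Two such models are isomorphic when their lengths have the same cofinality. Whether the cofinality matters is one of the basic questions in the classification theory of AECs: a negative answer plays the part that superstability plays for first order theories.

With amalgamation a great deal is known. Categoricity implies uniqueness of limit models \cite{vas17sat}, building on \cite{gvv}. In stable classes, limit models of large cofinality are isomorphic given a suitable independence relation \cite{bovan,bema}, and Beard \cite{beard} showed that the weak properties of non-splitting suffice for this. All of these proofs extend \emph{towers} of models, and they amalgamate over the union of a tower at each of its limit levels.

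The method of towers was introduced for classes \emph{without} amalgamation. Shelah and Villaveces \cite{shvi} considered an AEC with no maximal models, categorical in some $\lambda$. From GCH and diamonds they showed that limit models exist in each $\mu\in[\LS(\K),\lambda)$ and are amalgamation bases. Their main result \cite[Theorem 3.3.7]{shvi} asserts that these models are unique. However, the union of a tower is not known to be an amalgamation base. VanDieren \cite{van06,van13,van15} identified this gap, among others, and obtained uniqueness when $\lambda=\mu^{+n}$ under an extra hypothesis on unions of chains of limit models. The preprint \cite{bvv} of Boney, VanDieren and Vasey states uniqueness without that hypothesis when $\mu>\LS(\K)$ is a successor and $\lambda=\mu^{+n}$. Their method moves one cardinal at a time, and they leave the other cases open.

The recent eventual categoricity theorem \cite{oai1} gives categoricity, and with it uniqueness (see Theorem \ref{main}(b)), in all cardinals above some threshold. In a general AEC that threshold need not be the Hanf number $H_1=\beth_{(2^{\LS(\K)})^+}$ \cite{oai2}.

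We prove uniqueness from below $H_1$ on, however far apart $\mu$ and $\lambda$ are. In the statement, \emph{nicely stable} is the package of existence results proved in \cite{shvi} (Definition \ref{nice}). The theorem itself is proved in ZFC.

\begin{customthm}{\ref{main}}
Let $\K$ be an AEC with no maximal models. There is a cardinal $\chi<H_1$ with the following property. Suppose that $\K$ is nicely stable in $\mu\geq\LS(\K)$, and that either
\begin{enumerate}
\item[(a)] $\mu\geq\chi$ and $\K$ is categorical in some infinite $\lambda$ with $\lambda^{\mu^+}=\lambda$, or
\item[(b)] $\K$ is categorical in $\mu^+$.
\end{enumerate}
Then any two limit models over the same $M\in\K_\mu$ are isomorphic over $M$. Moreover, any two limit models in $\K_\mu$ are isomorphic.
\end{customthm}

Under the hypotheses of \cite{shvi}, this covers every $\mu\in[\chi,\lambda)$ when $\lambda$ is regular (Corollary \ref{sv}) or sufficiently large (Corollary \ref{large}). It does not give the whole claim of \cite{shvi}. We leave open the case $\mu<\chi$ with $\mu^+<\lambda$, and the case of singular $\lambda$ with $\cof(\lambda)\leq\mu^+$ below the threshold of \cite{oai1}.

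There are two obstacles. The first is that the usual way to recognise a universal extension is to realise types one at a time for $\mu$ steps. This passes through unions of arbitrary cofinality, over which we cannot amalgamate. We instead absorb an extension in $\omega$ steps, taking in a maximal independent set at each step. Since forking is well founded, nothing is left over.

The second obstacle is that an infinite independent set must then be determined up to automorphism by the types of its members. This comes down to a form of Shelah's condition good$^+$ \cite[III.1.3]{shbook}. We derive it from categoricity by stretching a counterexample with Morley's method, and this is where $\chi$ enters.

Several ingredients are adapted from earlier work. The analysis of types through Ehrenfeucht--Mostowski models goes back to \cite[Theorem 2.2.1]{shvi} (see also \cite{bgvv}). Independent sets in frames are studied, with amalgamation, in \cite[III.5]{shbook} and \cite{jasi}. Morley's method is used to get locality of types in \cite{sh394}. We reprove what we need, since those results do not apply as they stand.

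Section \ref{prelim} collects the background. Section \ref{mainsec} proves the theorem, following the outline in Subsection \ref{outline}. Section \ref{apps} returns to the setting of \cite{shvi}.

\section{Preliminaries}\label{prelim}

We assume the basics of AECs as in \cite{baldwin}.

\subsection{Notation}
Throughout, $\K$ is an AEC with no maximal models and $\mu\geq\LS(\K)$. Embeddings are $\K$-embeddings. A set is \emph{small} if it has size at most $\mu$. \emph{Tuples} are finite, and we write $Ac$ for the union of a set $A$ with the entries of a tuple $c$. For linear orders, $X^*$ is the reverse of $X$, and $L\cdot X$ is the sum of $X$ copies of $L$.

\subsection{Limit models}

\begin{definition}
Let $M\lek N$ be in $\K_\mu$. We call $M$ an \emph{amalgamation base} if any two extensions of $M$ in $\K_\mu$ can be amalgamated over $M$. We call $N$ \emph{universal over $M$} if every extension of $M$ in $\K_\mu$ embeds in $N$ over $M$. For limit $\delta<\mu^+$, $N$ is \emph{$(\mu,\delta)$-limit over $M$} if it is the union of an increasing continuous chain $\langle N_i:i<\delta\rangle$ in $\K_\mu$ with $N_0=M$ and each $N_{i+1}$ universal over $N_i$. A \emph{limit model} is a $(\mu,\delta)$-limit over some $M$ for some $\delta$.
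\end{definition}

\begin{definition}[cf.\ {\cite[Definition 2.7]{bvv}}]\label{nice}
$\K$ is \emph{nicely stable in $\mu$} if every model in $\K_\mu$ extends to an amalgamation base in $\K_\mu$, every amalgamation base in $\K_\mu$ has a universal extension, and every limit model in $\K_\mu$ is an amalgamation base.
\end{definition}

We write $\mathrm{WD}_\mu$ for the weak diamond $\Phi_{\mu^+}(S^{\mu^+}_{\cof(\mu)})$. It is used only through the next fact.

\begin{fact}[{\cite[\S1]{shvi}, \cite[Theorem I.3.13]{van06}; see \cite[Fact 2.10]{bvv}}]\label{svfact}
If $\K$ is categorical in some $\lambda>\mu$, $2^\mu=\mu^+$, and $\mathrm{WD}_\mu$ holds, then $\K$ is nicely stable in $\mu$.
\end{fact}

Assume for the rest of this subsection that $\K$ is nicely stable in $\mu$. Write $M\ll N$ if $M,N\in\K_\mu$ are amalgamation bases and $N$ is universal over $M$. This persists if we shrink $M$ or enlarge $N$ among amalgamation bases. A \emph{$\ll$-chain} is a sequence $\langle N_i:i<\delta\rangle$ with $N_i\ll N_j$ for $i<j$. It can be made continuous by replacing its limit terms with unions. So if $\delta<\mu^+$ is a limit, its union is $(\mu,\delta)$-limit over every amalgamation base $M\lek N_0$.

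The next two facts are standard back and forth arguments; see \cite[Fact 1.3.6]{shvi} and \cite[Part I]{van06}.

\begin{fact}\label{bf}
Suppose two $\ll$-chains have limit lengths below $\mu^+$ of the same cofinality, and both start above an amalgamation base $M$. Then their unions are isomorphic over $M$, by a map under which each member of either chain is contained in a member of the other.
\end{fact}

\begin{fact}\label{monster}
Let $\mon$ be the union of a $\ll$-chain of length $\mu^+$, and let $M\lek\mon$ be an amalgamation base in $\K_\mu$. Every extension of $M$ in $\K_\mu$ embeds in $\mon$ over $M$, and every embedding $M\to\mon$ extends to an automorphism of $\mon$. In particular:
\begin{enumerate}
\item If $M\ll N\lek\mon$ and $A\subseteq\mon$ is small, then some automorphism over $M$ moves $A$ into $N$.
\item Let $\langle N_i:i<\delta\rangle$ be a $\ll$-chain in $\mon$ with $\delta<\mu^+$, and let $g_i$ be automorphisms such that $g_j$ agrees with $g_i$ on $N_i$ for $i<j$. Then some automorphism agrees with each $g_i$ on $N_i$.
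\end{enumerate}
\end{fact}

\subsection{Ehrenfeucht--Mostowski models}

Since $\K$ has arbitrarily large models, it has an Ehrenfeucht--Mostowski blueprint in a vocabulary of size $\LS(\K)$. Fix one, and write $\EM(I)$ for the model in $\K$ that it generates from a linear order $I$. Order embeddings induce $\K$-embeddings. Every tuple in $\EM(I)$ has the form $\tau(\bar\xi)$, for a tuple $\tau$ of terms and a tuple $\bar\xi$ from $I$. If $\K$ is categorical in $\lambda\geq\LS(\K)$, every model of size at most $\lambda$ embeds in $\EM(\lambda)$.

\begin{fact}[Morley's method; \cite{morley}, {\cite[VII.5]{shc}}]\label{morley}
Let $\kappa$ be infinite. For $\alpha<(2^\kappa)^+$, let $\mathcal A_\alpha$ be a structure in a fixed vocabulary of size at most $\kappa$, with a linearly ordered subset $T_\alpha$ of size at least $\beth_\alpha$. Then for each $\lambda$ there is a structure generated by distinct elements $\langle t_i:i<\lambda\rangle$, in which every tuple of the $t_i$ with increasing indices has the quantifier-free type of an increasing tuple from some $T_\alpha$.
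\end{fact}

\begin{fact}[{\cite[IV.1]{shbook}}]\label{elem}
Suppose $\theta$ is regular and $\K$ is categorical in $\lambda=\lambda^{<\theta}\geq\LS(\K)$. If $M\lek N$ are in $\K_\lambda$, then $M$ is an $L_{\infty,\theta}$-elementary substructure of $N$.
\end{fact}

\begin{proof}
We recall the argument, which is an induction on formulas. The only nontrivial step is when $a$ is in $M$ and $N\models\exists y\,\varphi(a,y)$. Build a continuous chain $\langle M_\alpha:\alpha<\lambda^+\rangle$ with isomorphisms $f_\alpha:N\cong M_{\alpha+1}$ taking $M$ onto $M_\alpha$. Fodor's lemma, on the ordinals of cofinality $\theta$, gives $\alpha<\beta$ with $f_\alpha(a)=f_\beta(a)$. A witness for this sequence lies in $M_{\alpha+1}$, and by induction it is a witness in $M_\beta$. Pull it back by $f_\beta$.
\end{proof}

\begin{lemma}\label{transfer}
Suppose $\nu\geq\LS(\K)$ and $\K$ is categorical in an infinite $\lambda=\lambda^\nu$. Let $e_0,e_1:N\to R$ be embeddings in $\K_\lambda$, and let $D\subseteq N$ and $A\subseteq R$ have size at most $\nu$. Then there are $R_1\lek R$ containing $A\cup e_1[D]$ and an embedding $f:R_1\to R$ with $f(e_1(d))=e_0(d)$ for all $d\in D$.
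\end{lemma}

\begin{proof}
By Fact \ref{elem}, $e_1(d)\mapsto e_0(d)$ is an $L_{\infty,\nu^+}$-elementary partial map of $R$. Such a map of size at most $\nu$ can be extended so that its domain, or its range, includes any given set of size $\nu$. Extend it $\omega$ times, so that the domain and the range alternately come to include a $\K$-substructure containing $A$ and everything used so far. The union is an isomorphism between two $\K$-substructures of $R$.
\end{proof}

\section{Main result}\label{mainsec}

\begin{theorem}\label{main}
Let $\K$ be an AEC with no maximal models. There is a cardinal $\chi<H_1$ with the following property. Suppose that $\K$ is nicely stable in $\mu\geq\LS(\K)$, and that either
\begin{enumerate}
\item[(a)] $\mu\geq\chi$ and $\K$ is categorical in some infinite $\lambda$ with $\lambda^{\mu^+}=\lambda$, or
\item[(b)] $\K$ is categorical in $\mu^+$.
\end{enumerate}
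Then any two limit models over the same $M\in\K_\mu$ are isomorphic over $M$. Moreover, any two limit models in $\K_\mu$ are isomorphic.
\end{theorem}

We work under the following hypothesis throughout the section.

\begin{hypothesis}\label{hyp}
$\K$ is nicely stable in $\mu$ and categorical in $\lambda>\mu$. The model $\mon$ is the union of a continuous $\ll$-chain $\langle M_\alpha:\alpha<\mu^+\rangle$, and $\mon\lek\EM(\lambda)$.
\end{hypothesis}

Up to isomorphism, $M_0$ can be any amalgamation base in $\K_\mu$. A \emph{base} is an amalgamation base $M\lek\mon$ of size $\mu$. Limit models, tuples and small sets lie in $\mon$ unless we say otherwise.

\subsection{An outline of the proof}\label{outline}

By Fact \ref{bf}, it suffices to find, for each regular $\theta\leq\mu$, a model that is both $(\mu,\omega)$-limit and $(\mu,\theta)$-limit over $M_0$. In case (a) we proceed as follows.
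\begin{enumerate}
\item We attach to each tuple and each limit model an invariant global type. This gives a well founded, symmetric notion of forking (Subsections \ref{patterns} and \ref{forking}).
\item We show that a long Morley sequence cannot have two different averages (Subsection \ref{stretch}). Only this step uses $\mu\geq\chi$ and $\lambda^{\mu^+}=\lambda$.
\item We deduce that an independent family is determined by the types of its members (Subsection \ref{indep}).
\item We show that an $\omega$-chain of limit models, each containing large independent families over its predecessor, has a $(\mu,\omega)$-limit as its union (Subsection \ref{rich}).
\item We build an array to which (4) applies in both directions (Subsection \ref{final}).
\end{enumerate}
Case (b) has a short separate proof, which is also in Subsection \ref{final}.

\subsection{Global types and patterns}\label{patterns}

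The \emph{type} of a tuple over a small set $A$ is its orbit under $\Aut_A(\mon)$. Every type over $M_\alpha$ is realised in $M_{\alpha+1}$, so there are at most $\mu$ types over any small set.

\begin{definition}
A \emph{global type} $p$ assigns to each small $A$ a type $p|A$ over $A$, in such a way that $p|B$ implies $p|A$ when $A\subseteq B$. Automorphisms act by $(gp)|g[A]=g(p|A)$. We say $p$ is \emph{invariant over} a base $M$ if it is fixed by $\Aut_M(\mon)$.
\end{definition}

Note that $(gp)|g[A]$ depends only on the restriction of $g$ to $A$. The next lemma is the usual argument about splitting (cf.\ \cite[Claim 3.3]{sh394}).

\begin{lemma}\label{inv}
\begin{enumerate}
\item Every global type is invariant over some base.
\item If $p,q$ are invariant over $M\ll N$ and $p|N=q|N$, then $p=q$. Hence at most $\mu$ global types are invariant over a given base.
\end{enumerate}
\end{lemma}

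\begin{proof}
(1) Suppose $p$ is a counterexample, and let $\sigma\leq\mu$ be least with $2^\sigma>\mu$. Choose a $\ll$-chain $\langle N_i:i<\sigma\rangle$, maps $h_i\in\Aut_{N_i}(\mon)$ and small sets $A_i$ such that $(h_ip)|A_i\neq p|A_i$ and $A_i\cup h_i^{-1}[A_i]\subseteq N_{i+1}$.

Define automorphisms $g_\eta$ for $\eta\in{}^{\leq\sigma}2$, starting from the identity. If $\eta$ has length $i$, let $g_{\eta0}=g_\eta$ and $g_{\eta1}=g_\eta h_i$. At limits use Fact \ref{monster}(2), so that $g_\eta$ always agrees with $g_{\eta\restriction i}$ on $N_i$. If $\rho,\rho'\in{}^\sigma2$ split at a node $\eta$ of length $i$, then $g_\rho p$ and $g_{\rho'}p$ differ over $g_\eta[A_i]$. The union of these sets is small, and we have found $2^\sigma$ types over it, a contradiction.

(2) Any small set can be moved into $N$ over $M$.
\end{proof}

We also need to speak of types in models other than $\mon$. A tuple in a model that is not an amalgamation base might acquire different types in different extensions, so we do this only when an amalgamation base decides the matter.

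\begin{definition}
Let $M$ be a base, given together with an embedding into $\EM(I)$ which we suppress from the notation. Let $t$ be a type over $M$. A tuple $c$ in $\EM(I)$ is \emph{forced to have type $t$} if there are an order $I'\supseteq I$, a base $P\geq_\K M$, and an embedding $P\to\EM(I')$ over $M$ that takes a realisation of $t$ to $c$. The image of $P$ is called a \emph{witness}.

Let $X$ be a suborder of both $I_0$ and $I_1$. Tuples $c_0$ in $\EM(I_0)$ and $c_1$ in $\EM(I_1)$ are \emph{similar over $X$} if $c_l=\tau(\bar\xi_l)$ for a common $\tau$, where $\bar\xi_0$ and $\bar\xi_1$ have the same order type over $X$.
\end{definition}

Each tuple of $\mon\lek\EM(\lambda)$ is forced to have its own type. Linear orders amalgamate, so any set of witnesses can be found in a single $\EM(I')$.

\begin{lemma}\label{forced}
\begin{enumerate}
\item Suppose $R\in\K_\mu$ contains a witness that $c$ is forced to have type $t$ over $M$. Then every embedding $R\to\mon$ over $M$ takes $c$ to a realisation of $t$. Hence $c$ is forced to have at most one type over $M$.
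\item If $M\lek\EM(X)$, $c_0$ and $c_1$ are similar over $X$, and $c_0$ is forced to have type $t$ over $M$, then so is $c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The composite $P\to R\to\mon$ extends to an automorphism over $M$. Any two witnesses lie in a common $R$, and $R$ embeds in $\mon$ over $M$.

(2) Let the witness for $c_0$ lie in $\EM(I_0')$. There is an embedding of $I_0'$ into an extension of $I_1$ that fixes $X$ and takes $\bar\xi_0$ to $\bar\xi_1$. It carries the witness to a witness for $c_1$.
\end{proof}

Fix a representation $\tau(\bar\xi)$ of each element of $\mon$, and let $X_\alpha\subseteq\lambda$ be the set of ordinals used for elements of $M_\alpha$. By coherence, $M_\alpha\lek\EM(X_\alpha)$. We represent a tuple using all the ordinals used for its entries.

\begin{definition}
A \emph{pattern} $\mathsf p$ consists of a tuple of terms $\tau(v_0,\dots,v_{k-1})$, ordinals $\zeta_0,\dots,\zeta_{k-1}\leq\lambda$ called its \emph{marks}, and a set $u\subseteq k$. Let $X$ be a set of ordinals, and let $I$ be an order containing $X$ and the marks in their usual order. A tuple $c$ in $\EM(I)$ \emph{fits $\mathsf p$ over $X$} if $c=\tau(\xi_0,\dots,\xi_{k-1})$ for some $\xi_0<\dots<\xi_{k-1}$ such that
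\begin{itemize}
\item $\xi_l=\zeta_l$ for $l\in u$, and
\item $\xi_l$ is below $\zeta_l$ and above every element of $X\cap\zeta_l$, for $l\notin u$.
\end{itemize}
For tuples of $\mon$ we take $I=\lambda+1$. The pattern is \emph{live} if for every small $X\subseteq\lambda$ some tuple of $\mon$ fits it over $X$.
\end{definition}

Tuples that fit the same pattern over $X$ are similar over $X$. So by Lemma \ref{forced}, a live pattern determines a global type $p$: any tuple that fits the pattern over $X_\alpha$, in any $\EM(I)$, is forced to have type $p|M_\alpha$.

Fix a club $E\subseteq\mu^+$ and an increasing continuous chain $\langle \mathcal H_\delta:\delta\in E\rangle$ of elementary submodels of a large $H(\Theta)$. We take each $\mathcal H_\delta$ to have size $\mu$, to contain the objects fixed so far, and to satisfy $\mathcal H_\delta\cap\mu^+=\delta>\mu$. Then $X_\delta\subseteq \mathcal H_\delta$.

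Let $c=\tau(\xi_0,\dots,\xi_{k-1})$ be a tuple of $\mon$, with the $\xi_l$ increasing, and let $\delta\in E$. For $\xi<\lambda$, write $\xi^*$ for the least ordinal in $\mathcal H_\delta$ that is at least $\xi$. The \emph{$\delta$-pattern of $c$} has terms $\tau$, marks $\xi_l^*$, and $u=\{l:\xi_l\in \mathcal H_\delta\}$.

\begin{lemma}\label{deltapattern}
The $\delta$-pattern of $c$ is live and belongs to $\mathcal H_\delta$. Its global type $p$ is invariant over $M_\alpha$ for some $\alpha<\delta$, and $c\models p|M_\delta$.
\end{lemma}

\begin{proof}
The pattern is a finite object built from members of $\mathcal H_\delta$, and $c$ fits it over $\mathcal H_\delta\cap\lambda$. Every small set in $\mathcal H_\delta$ is a subset of $\mathcal H_\delta$, so the pattern is live by elementarity. Then $p\in \mathcal H_\delta$, and Lemma \ref{inv}(1) and elementarity give $\alpha$. Finally, $c$ fits the pattern over $X_\delta$.
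\end{proof}

\subsection{Forking over limit models}\label{forking}

\begin{lemma}[Local character]\label{lc}
Let $N$ be the union of a $\ll$-chain of limit length less than $\mu^+$, and let $c$ be a tuple. Then $c\models p|N$ for some global type $p$ that is invariant over a member of the chain.
\end{lemma}

\begin{proof}
By Facts \ref{bf} and \ref{monster}, an automorphism takes $N$ onto $M_\delta$ for some $\delta\in E$, in such a way that each $M_\alpha$ with $\alpha<\delta$ lies in the image of a member of the chain. Apply Lemma \ref{deltapattern}.
\end{proof}

\begin{definition}
A global type $p$ is \emph{based on} a base $N$ if it is invariant over some $M\ll N$. Write $q\prec p$ if $q\neq p$ and $q|N=p|N$ for some $N$ on which $p$ is based.
\end{definition}

\begin{lemma}\label{wf}
There is no infinite sequence $p_0\succ p_1\succ\cdots$.
\end{lemma}

\begin{proof}
First note that if $q\prec p$ and $Q$ is small, then some automorphism $h$ fixes $p$ and satisfies $(hq)|Q=p|Q$. Indeed, let $p$ be invariant over $M\ll N$ with $q|N=p|N$, and let $h^{-1}$ move $Q$ into $N$ over $M$.

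Suppose there is such a sequence. By successively replacing its tails with conjugates, we can choose a $\ll$-chain $\langle Q_k:k<\omega\rangle$ such that $p_n$ is invariant over $Q_{2n}$ and $p_{n+1}|Q_{2n+1}=p_n|Q_{2n+1}$.

Let $c_n\models p_n|Q_{2n+1}$. Choose automorphisms $g_n$ such that $g_n(c_n)=c_0$ and $g_{n+1}$ agrees with $g_n$ on $Q_{2n+1}$. Let $g$ agree with each $g_n$ on $Q_{2n+1}$. Then $c=g^{-1}(c_0)$ realises every $p_n|Q_{2n+1}$. By Lemma \ref{lc}, $c\models q|\bigcup_kQ_k$ for some $q$ invariant over some $Q_{2m}$. Lemma \ref{inv}(2) now gives $p_n=q$ for all $n\geq m$, a contradiction.
\end{proof}

The uniqueness in the next statement was proved with amalgamation by Vasey \cite{vas17uq}.

\begin{corollary}\label{canon}
\begin{enumerate}
\item For each limit model $N$ and tuple $c$, there is exactly one global type $p$ based on $N$ with $c\models p|N$. We denote it by $p_{c/N}$. It is invariant over some member of any $\ll$-chain of limit length with union $N$.
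\item (Continuity) Let $\langle N_i:i<\delta\rangle$ be a $\ll$-chain with union $N$, where $\delta<\mu^+$ is a limit. If $p$ is invariant over $N_0$ and $c\models p|N_i$ for all $i$, then $c\models p|N$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Existence is Lemma \ref{lc}. Two different such types would satisfy $p\succ q\succ p\succ\cdots$.

(2) The type $p_{c/N}$ is invariant over some $N_i$ and agrees with $p$ over $N_{i+1}$, so it equals $p$.
\end{proof}

Thus a type based on a limit model $N$ equals $p_{c/N}$ for any $c$ realising its restriction to $N$. In particular, finitely many types based on $N$ are invariant over a common $M\ll N$. For $\delta\in E$, the type $p_{c/M_\delta}$ is the type of the $\delta$-pattern of $c$. So every global type comes from a live pattern.

For a limit model $M$, a base $Q\geq_\K M$ and a set $A$, write
\[
A\dnf_MQ\quad\text{if}\quad c\models p_{c/M}|Q\ \text{ for every tuple $c$ from $A$}.
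\]
When $Q$ is a limit model, this says that $p_{c/Q}=p_{c/M}$ for all such $c$.

\begin{lemma}[Existence]\label{exist}
Let $M$ be a limit model, $Q\geq_\K M$ a base, and $A$ small. There is $g\in\Aut_M(\mon)$ with $g[A]\dnf_MQ$. Equivalently, $A\dnf_MQ'$ for some conjugate $Q'$ of $Q$ over $M$.
\end{lemma}

\begin{proof}
After applying an automorphism, we may assume that $M=M_\delta$ with $\delta\in E$, and that $A\cup Q\subseteq M_\beta$. Extend $\lambda+1$ to an order $I$ as follows. For each $\xi\in X_\beta\setminus \mathcal H_\delta$ add a new point $\pi(\xi)$ that is below $\xi^*$ and above all smaller ordinals, making $\pi$ increasing on these $\xi$. Put $\pi(\xi)=\xi$ for $\xi\in X_\beta\cap \mathcal H_\delta$. Then $\pi:X_\beta\to I$ is an order embedding. It induces an embedding $\pi:M_\beta\to\EM(I)$ over $M$.

For each tuple $c$ from $M_\beta$, the tuple $\pi(c)$ fits the $\delta$-pattern of $c$ over $X_\beta$. So it is forced to have type $p_{c/M}|M_\beta$. Take $R\in\K_\mu$ containing $M_\beta$, $\pi[M_\beta]$ and a witness for each $c$. Let $e:R\to\mon$ be an embedding over $M_\beta$. By Lemma \ref{forced}(1), any automorphism extending $e\circ\pi$ is as required.
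\end{proof}

Let $p,q$ be invariant over a base $M$. For small $A\supseteq M$, let $(p\otimes q)|A$ be the type over $A$ of $(a,b)$, where $a\models p|A$ and $b\models q|Aa$. As usual, this defines a global type invariant over $M$, and $\otimes$ is associative. A product of types based on a limit model is again based on it.

\begin{lemma}[Symmetry]\label{sym}
The product is commutative, up to permuting coordinates. That is, if $p,q$ are invariant over $M\subseteq A$, $a\models p|A$ and $b\models q|Aa$, then $a\models p|Ab$.
\end{lemma}

\begin{proof}
We use the standard argument from the order property. Fix $\alpha$ with $M\lek M_\alpha$. Let $t_1=(p\otimes q)|M_\alpha$, and let $t_2$ be the type over $M_\alpha$ of $(a,b)$ where $b\models q|M_\alpha$ and $a\models p|M_\alpha b$. It suffices to show $t_1=t_2$.

Let $\mathsf p,\mathsf q$ be live patterns for $p,q$. Let $X\supseteq X_\alpha$ be small and contain their marks below $\lambda$. Take a linear order $L$ of size $\mu^+$ with a small subset $D$ such that any two points of $L\setminus D$ have a point of $D$ between them. (Such an order can be found inside the lexicographic order on ${}^\sigma2$, for $\sigma$ least with $2^\sigma>\mu$.) Extend $\lambda+1$ by inserting, immediately below each mark, a finite block of new points for each $s\in L$, with the blocks ordered as $L$. Using the blocks with index $s$, form tuples $a_s$ and $b_s$ fitting $\mathsf p$ and $\mathsf q$ over $X$.

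Choose $a$ in $\mon$ fitting $\mathsf p$ over $X$. Then choose $b$ in $\mon$ fitting $\mathsf q$ over a set that contains $X$ and the ordinals just used, and is so large that $b\models q|M_\alpha a$. For $s<t$, the pair $(a_s,b_t)$ is similar to $(a,b)$ over $X$, so it is forced to have type $t_1$. In the same way, for $s>t$ it is forced to have type $t_2$.

Some $R\in\K_{\mu^+}$ contains $M_\alpha$, all these pairs and their witnesses. Embed $R$ in $\EM(\lambda)$ and identify it with its image. Take a small $Y\subseteq\lambda$ such that $\EM(Y)$ contains $M_\alpha$ and $b_t$ for all $t\in D$. As $Y$ is well ordered, there are at most $\mu$ similarity classes over $Y$. So there are $s<t<s'$, with $t\in D$, such that $a_s$ and $a_{s'}$ are similar over $Y$. Then $(a_s,b_t)$ and $(a_{s'},b_t)$ are similar over $Y$, and $t_1=t_2$ by Lemma \ref{forced}.
\end{proof}

\subsection{Averages of Morley sequences}\label{stretch}

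\begin{definition}
Let $\gamma<\mu^+$, and let $p_\xi$, for $\xi<\gamma$, be invariant over a base $M$. A sequence $\langle c_\xi:\xi<\gamma\rangle$ is \emph{spread out over $M$ with types $p_\xi$} if there are bases $M\lek Q_\xi\lek Q_\xi'$ such that $c_\xi\models p_\xi|Q_\xi$, $c_\xi$ is in $Q_\xi'$, and $Q_\xi'\ll Q_\zeta$ whenever $\xi<\zeta$.
\end{definition}

\begin{lemma}\label{spreaduq}
Two sequences that are spread out over $M$ with the same types are conjugate over $M$.
\end{lemma}

\begin{proof}
Let $Q_\xi,Q_\xi'$ witness this for $\langle c_\xi\rangle$, and $R_\xi,R_\xi'$ for $\langle d_\xi\rangle$. By shrinking, we may assume that $Q_0=R_0=M$ and that $\langle Q_\xi\rangle$ and $\langle R_\xi\rangle$ are continuous. We build $g_\zeta\in\Aut_M(\mon)$ such that $g_\zeta[Q_\zeta]\subseteq R_\zeta$, $g_\zeta(c_\zeta)=d_\zeta$, and $g_\zeta$ agrees with $g_\xi$ on $Q_\xi c_\xi$ for $\xi<\zeta$.

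We first find $g$ satisfying all but the second condition. For $\zeta=0$ take the identity. For $\zeta$ limit use Fact \ref{monster}(2). For $\zeta=\xi+1$, compose $g_\xi$ with an automorphism over $R_\xi'$ that moves $g_\xi[Q_\zeta]$ into $R_\zeta$. Now $g(c_\zeta)$ and $d_\zeta$ both realise $p_\zeta|g[Q_\zeta]$, so we can correct $g$ by an automorphism over $g[Q_\zeta]$. At the end take the last $g_\zeta$, or use Fact \ref{monster}(2) once more.
\end{proof}

The danger is that the bases $Q_\xi$ may fail to exhaust $\mon$, even for a sequence of length $\mu^+$. Different parts of one Morley sequence could then behave differently over the rest of $\mon$. We show that this does not happen.

\begin{proposition}\label{average}
There is $\chi\in[\LS(\K),H_1)$ such that the following is true for all $\mu\geq\chi$, $\lambda=\lambda^{\mu^+}$ and $\mon$ satisfying Hypothesis \ref{hyp}.

Let $S\subseteq\mu^+$ be stationary, let $q$ be invariant over a base $M$, and let $x_\delta,y_\delta$ be tuples for $\delta\in S$. Suppose that for every $T\subseteq S$ of order type $\mu$, the sequence listing $x_\delta,y_\delta$ alternately for $\delta\in T$ is spread out over $M$ with constant type $q$. Then $x_\delta$ and $y_\delta$ have the same type over $M_\delta$ for some $\delta\in S$.
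\end{proposition}

\begin{proof}
\textbf{The shape of a counterexample.} Suppose the conclusion fails at $\mu$. By Fodor's lemma we may assume that $S\subseteq E$, and that the $\delta$-patterns of $x_\delta$ and $y_\delta$ are fixed patterns $\mathsf r$ and $\mathsf p$. Their global types $r$ and $p$ are distinct, by Lemma \ref{deltapattern}. Let $Z$ be the finite set of their marks. Then $x_\delta$ fits $\mathsf r$ over $Z$, and $y_\delta$ fits $\mathsf p$ over $Z$. Fix $T\subseteq S$ of order type $\mu$.

Call a sequence of tuples \emph{monotone} if its members can be written as $\tau(\xi^j_0,\dots,\xi^j_{k-1})$, with a fixed $\tau$ and $\xi^j_0<\dots<\xi^j_{k-1}$, so that each $\xi^j_l$ is non-decreasing in $j$. There is a monotone sequence of length $\mu$ that is spread out over $M$ with constant type $q$. To build one, fix a live pattern for $q$, and let each member fit it over all the ordinals used before and over $X_\beta$, for rapidly increasing $\beta$. By Lemma \ref{spreaduq}, some automorphism $h$ takes the alternating sequence along $T$ to a monotone sequence. Let $N$ be a base containing the alternating sequence. Let $e_1:N\to\EM(\lambda+1)$ be the inclusion, and let $e_0$ be the restriction of $h$ to $N$.

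We code this by a structure $\mathcal A$ with three sorts: $N$, the ordered set $T$, and $\EM(\lambda+1)$ with its ordered skeleton and all the functions of the blueprint. We add:
\begin{itemize}
\item $\LS(\K)$ functions on $N$ such that every subset closed under them is a $\K$-substructure (Shelah's presentation theorem);
\item functions sending each element of $\EM(\lambda+1)$ to the ordinals in some representation of it, and constants for $Z$;
\item the maps $e_0$ and $e_1$, and an injection $T\to N$;
\item functions on $T$ giving the entries of $x_\delta$ and $y_\delta$, and the ordinals in the above representations of their images under $e_0$ and $e_1$.
\end{itemize}
Consider a substructure $\mathcal B$ generated by elements of $T$. Its first sort $N^{\mathcal B}$ is a $\K$-substructure of $N$, and its last sort is $\EM(I^{\mathcal B})$ for a suborder $I^{\mathcal B}$. By coherence, $e_0,e_1:N^{\mathcal B}\to\EM(I^{\mathcal B})$ are $\K$-embeddings, and $\mathcal B\subseteq\mathcal B'$ implies $N^{\mathcal B}\lek N^{\mathcal B'}$.

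\textbf{Stretching.} Suppose no $\chi<H_1$ works. Then for every $\alpha<(2^{\LS(\K)})^+$ there is a counterexample with $\mu\geq\beth_\alpha$, and hence a structure $\mathcal A_\alpha$ as above. There are at most $\LS(\K)$ possibilities for the finite data involved: the terms, the sets $u$, and the relative order of the marks. So we may assume that this data is the same for all $\alpha$. From now on $\mu,\lambda,\mon,\mathsf r,\mathsf p$ and $Z$ refer to the first of these counterexamples.

Apply Fact \ref{morley}. In the resulting structure, any finitely many generators generate a copy of a substructure $\mathcal B$ of some $\mathcal A_\alpha$. Taking directed unions, we obtain $N^*\in\K_\lambda$, an order $I\supseteq Z$ of size at most $\lambda$, embeddings $e_0,e_1:N^*\to\EM(I)$, and tuples $x_i,y_i$ in $N^*$ for $i<\lambda$, such that:
\begin{enumerate}
\item $e_1(x_i)$ fits $\mathsf r$ over $Z$, and $e_1(y_i)$ fits $\mathsf p$ over $Z$;
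\item the sequence $e_0(x_0),e_0(y_0),e_0(x_1),e_0(y_1),\dots$ is monotone.
\end{enumerate}

\textbf{The contradiction.} Choose $\alpha<\mu^+$ with $r|M_\alpha\neq p|M_\alpha$. Add the points of $X_\alpha\setminus Z$ to $I$, in their usual order. Put each one immediately above the largest mark below it, or at the beginning of $I$ if there is no such mark. Now (1) holds over $X_\alpha$. So $e_1(x_i)$ is forced to have type $r|M_\alpha$, and $e_1(y_i)$ is forced to have type $p|M_\alpha$. Enlarge $I$ so that $R=\EM(I)$ has size $\lambda$ and contains witnesses to this for all $i<\mu^+$.

By Lemma \ref{transfer} with $\nu=\mu^+$, there is an embedding $f:R_1\to R$, where $R_1\lek R$ contains $M_\alpha$ and these witnesses, such that $f(e_1(x_i))=e_0(x_i)$ and $f(e_1(y_i))=e_0(y_i)$ for $i<\mu^+$. Hence, over the copy $f[M_\alpha]$, the tuple $e_0(x_i)$ is forced to have type $r|M_\alpha$ and $e_0(y_i)$ is forced to have type $p|M_\alpha$.

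Take a small $Y\subseteq I$ with $f[M_\alpha]\lek\EM(Y)$. Consider the sequence in (2) for $i<\mu^+$. By monotonicity, the position of each of its coordinates relative to a given point of $Y$ is eventually constant. So for large $i<\mu^+$, the tuples $e_0(x_i)$ and $e_0(y_i)$ are similar over $Y$. This contradicts Lemma \ref{forced}.
\end{proof}

This is the cardinal $\chi$ of Theorem \ref{main}. In the next two subsections we assume $\mu\geq\chi$ and $\lambda^{\mu^+}=\lambda$.

\subsection{Independent families}\label{indep}

\begin{lemma}[Domination]\label{dom}
Let $M$ be a limit model and $b$ a tuple. There is a limit model $N\geq_\K M$ containing $b$ such that every tuple $c$ realising $p_{c/M}|Mb$ also realises $p_{c/M}|N$.
\end{lemma}

\begin{proof}
Suppose not, and put $q=p_{b/M}$. Write $M$ as the union of a $\ll$-chain of regular length $\theta$, and let $M^-$ be a member of it over which $q$ is invariant. Suppose $Q$ is $(\mu,\theta)$-limit over $M^-$ and $b\models q|Q$. By Fact \ref{bf}, some automorphism over $M^-b$ takes $M$ to $Q$. So the lemma fails for $(Q,b)$ too. We also note:
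\begin{itemize}
\item[$(\dagger)$] If $A\supseteq M^-$ is small and $b\models q|A$, there are bases $A\subseteq R'\ll R$ with $b\models q|R$.
\end{itemize}
To see this, take any such $R',R$, realise $q|R$, and move the realisation to $b$ over $A$.

We build a continuous $\ll$-chain $\langle Q_\alpha:\alpha<\mu^+\rangle$ with $Q_0=M$ and $b\models q|Q_\alpha$. Limit steps are handled by Corollary \ref{canon}(2). Let $S$ be the set of $\delta\in E$ of cofinality $\theta$ such that $Q_\delta b\subseteq M_\delta$. For $\delta\notin S$, get $Q_{\delta+1}$ from $(\dagger)$.

For $\delta\in S$, the model $M_\delta$ does not witness the lemma for $(Q_\delta,b)$. So there is $x_\delta$ such that, with $p_\delta=p_{x_\delta/Q_\delta}$,
\[
x_\delta\models p_\delta|Q_\delta b\qquad\text{and}\qquad x_\delta\not\models p_\delta|M_\delta .
\]
By symmetry, $b\models q|Q_\delta x_\delta$. By $(\dagger)$, choose $Q_\delta x_\delta\subseteq R'\ll R$ with $b\models q|R$. Let $y_\delta\models p_\delta|(R\cup M_\delta)$. As $b$ is in $M_\delta$, symmetry gives $b\models q|Ry_\delta$. By $(\dagger)$ again, choose $Ry_\delta\subseteq R''\ll Q_{\delta+1}$ with $b\models q|Q_{\delta+1}$.

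The set $S$ is stationary, and each $p_\delta$ is invariant over $Q_\alpha$ for some $\alpha<\delta$. By Fodor's lemma and Lemma \ref{inv}(2), there is a stationary $S'\subseteq S$ on which $\alpha$ and $p_\delta=p$ are constant. By construction, the alternating sequence along any $T\subseteq S'$ of order type $\mu$ is spread out over $Q_\alpha$ with constant type $p$. But for every $\delta\in S'$, the type $p|M_\delta$ is realised by $y_\delta$ and not by $x_\delta$. This contradicts Proposition \ref{average}.
\end{proof}

\begin{definition}
A family of tuples $\langle b_\xi:\xi\in W\rangle$ is \emph{independent over} a limit model $M$ if for every finite $w\subseteq W$, the tuple $b_w=\langle b_\xi:\xi\in w\rangle$ realises $p_w|M$, where $p_w=\bigotimes_{\xi\in w}p_{b_\xi/M}$.
\end{definition}

By symmetry the order of the factors does not matter. Since $p_w$ is based on $M$, we then have $p_w=p_{b_w/M}$.

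\begin{proposition}\label{indepuq}
If $\gamma<\mu^+$ and $\langle b_\xi:\xi<\gamma\rangle$ is independent over a limit model $M$, then it is spread out over $M$ with types $p_{b_\xi/M}$. Hence two small independent families over $M$, whose corresponding members have the same type over $M$, are conjugate over $M$.
\end{proposition}

\begin{proof}
We build a continuous $\ll$-chain of limit models $Q_\xi$, with $Q_0=M$, such that $b_w\models p_w|Q_\xi$ for every finite $w\subseteq[\xi,\gamma)$. Limit steps are handled by Corollary \ref{canon}(2).

Given $Q_\xi$, let $Q_\xi'$ be given by Lemma \ref{dom} for $(Q_\xi,b_\xi)$. Let $w\subseteq(\xi,\gamma)$ be finite. The induction hypothesis for $\{\xi\}\cup w$ gives $b_w\models p_w|Q_\xi b_\xi$, and $p_w=p_{b_w/Q_\xi}$. So $b_w\models p_w|Q_\xi'$, and therefore $p_w=p_{b_w/Q_\xi'}$. By Lemma \ref{exist} there is a limit model $Q_{\xi+1}\gg Q_\xi'$ such that the whole family, as a set $A$, satisfies $A\dnf_{Q_\xi'}Q_{\xi+1}$. This continues the induction.

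The models $Q_\xi,Q_\xi'$ witness the first assertion. The second follows by Lemma \ref{spreaduq}.
\end{proof}

\begin{lemma}[Two-sided amalgamation]\label{twosided}
Let $M$ be a limit model and let $P,Q\geq_\K M$ be bases. There is $g\in\Aut_M(\mon)$ such that $g[P]\dnf_MQ$ and $Q\dnf_Mg[P]$.
\end{lemma}

\begin{proof}
By enlarging $Q$, we may assume it is limit over $M$. By Lemma \ref{exist}, we may replace $P$ with a conjugate so that $Q\dnf_MP$. Fix a tuple $c$ from $P$, and let $q=p_{c/M}$ and $r=p_{c/Q}$. We must show $r=q$.

By symmetry, $c\models q|Me$ for each tuple $e$ from $Q$. So $r|Me=q|Me$ for these $e$. Both $q$ and $r$ are invariant over some $Q^-$ with $M\lek Q^-\ll Q$, and any tuple can be moved into $Q$ over $Q^-$. Hence $r|Me=q|Me$ for every tuple $e$ of $\mon$.

For $\delta<\mu^+$, choose $x_\delta\models r|M_\delta$ and $y_\delta\models q|M_\delta x_\delta$. Let $S$ be the club of $\delta\in E$ such that $M_\delta$ contains $Q$ and all earlier $x_{\delta'},y_{\delta'}$. In the alternating sequence along $S$, each term realises $q|Me$ for any finite list $e$ of earlier terms. So the sequence is independent over $M$, with constant type $q$. By Proposition \ref{indepuq}, its subsequences of length $\mu$ are spread out over $M$. Proposition \ref{average} gives $r|M_\delta=q|M_\delta$ for some $\delta\in S$. Both types are based on $M_\delta$, so $r=q$.
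\end{proof}

\subsection{Rich chains}\label{rich}

\begin{definition}
Let $M\lek N$ be limit models. We call $N$ \emph{rich over $M$} if it contains a family of elements, independent over $M$, in which every $1$-type over $M$ is realised by $\mu$ members.
\end{definition}

The next result replaces full towers. The chain in its statement is not assumed to be a $\ll$-chain, and its union is not known in advance to be an amalgamation base.

\begin{proposition}\label{key}
Let $\langle M^n:n<\omega\rangle$ be an increasing chain of limit models with each $M^{n+1}$ rich over $M^n$. Then $\bigcup_nM^n$ is $(\mu,\omega)$-limit over $M^0$.
\end{proposition}

\begin{proof}
We build automorphisms $g_n$ and a $\ll$-chain $\langle B_n:n<\omega\rangle$ such that $g_{n+1}$ agrees with $g_n$ on $M^n$, and $N_n:=g_n[M^n]$ is contained in $B_n$. Start with $g_0=\operatorname{id}$ and $B_0=M^0$.

At step $n$, choose a maximal set $A_n\subseteq B_n$ of elements that is independent over $N_n$. By richness, $g_n[M^{n+1}]$ contains an independent family over $N_n$ with the same types as $A_n$. By Proposition \ref{indepuq}, we can compose $g_n$ with an automorphism over $N_n$ to obtain $g_{n+1}$ with $A_n\subseteq N_{n+1}$. Let $B_{n+1}$ be a base that is universal over a base containing $B_n\cup N_{n+1}$.

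We claim that $\bigcup_nN_n=\bigcup_nB_n$. Otherwise some $b\in B_m$ lies in no $N_n$. For $n\geq m$, put $p_n=p_{b/N_n}$. Since $b\notin A_n$, maximality gives a tuple $a$ from $A_n$ with $b\not\models p_n|N_na$. As $N_na\subseteq N_{n+1}$, we get $p_{n+1}\neq p_n$. But $p_{n+1}|N_n=p_n|N_n$, so $p_{n+1}\prec p_n$. This contradicts Lemma \ref{wf}.

So the maps $g_n$ induce an isomorphism over $M^0$ from $\bigcup_nM^n$ onto $\bigcup_nB_n$, which is $(\mu,\omega)$-limit over $M^0$.
\end{proof}

\begin{lemma}\label{ladder}
Let $\delta<\mu^+$ be a limit ordinal, and let $\langle N_j:j\leq\delta\rangle$ and $\langle N_j':j\leq\delta\rangle$ be continuous $\ll$-chains of limit models with $N_j\lek N_j'$. Suppose that for each $j<\delta$ we have $N_j'\dnf_{N_j}N_{j+1}$, and $N_{j+1}'$ is universal over a base $P_j\supseteq N_j'\cup N_{j+1}$. Then $N_\delta'$ is rich over $N_\delta$.
\end{lemma}

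\begin{proof}
For a tuple $c$ from $N_j'$, we have $p_{c/N_k}=p_{c/N_j}$ for all $k\in[j,\delta]$. This follows by induction on $k$, using the hypothesis at successors and Corollary \ref{canon}(2) at limits. So $N_j'\dnf_{N_j}N_\delta$.

For each $j<\delta$, list the global $1$-types based on $N_{j+1}$ as $\langle p_k:k<\mu\rangle$, each occurring $\mu$ times. Choose $a_k\models p_k|(P_j\cup\{a_l:l<k\})$ for $k<\mu$. By moving this family over $P_j$, we may assume it lies in $N_{j+1}'$. Call it $A_j$.

We show by induction on $j$ that each finite subfamily $F$ of $\bigcup_{i\leq j}A_i$ realises $p_F|N_\delta$, where $p_F$ is the product of the types assigned to its members. The part of $F$ outside $A_j$ lies in $N_j'\subseteq P_j$, and by induction it realises its product type over $N_{j+1}$. The part inside $A_j$ realises its product type over $P_j$. So $F\models p_F|N_{j+1}$. As $p_F$ is based on $N_{j+1}$, it equals $p_{F/N_{j+1}}$. Since $F$ lies in $N_{j+1}'$, the first paragraph gives $F\models p_F|N_\delta$.

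Thus $\bigcup_{j<\delta}A_j$ is independent over $N_\delta$. By Lemma \ref{lc}, each $1$-type over $N_\delta$ is the restriction of a type based on some $N_{j+1}$, so it is realised by $\mu$ members of the family.
\end{proof}

\subsection{The main theorem}\label{final}

Case (b) rests on a fact about linear orders.

\begin{lemma}\label{order}
There is a linear order $L$ of size $\mu$ such that $L\cdot(\beta+\beta^*)\cong L$ for every limit ordinal $\beta<\mu^+$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ consist of $2$ and the orders $\theta+1$, $1+\theta^*$ and $\theta+\theta^*$ for infinite regular $\theta\leq\mu$. Let $Y$ be an order of size $\mu$ containing a convex copy of each of them. Let $L$ be the set of sequences in ${}^\omega Y$ that are eventually equal to one fixed point, ordered lexicographically. Then $L\cong L\cdot Y$.

Let $X\in\mathcal X$ and $A=L\cdot X$. We show $A\cong L$ by Lindenbaum's classical argument. We have $L\cong C+A+D$ for some $C,D$. As $X$ has endpoints, $A\cong L+F\cong F'+L$ for some $F,F'$. Iterating the isomorphism $L\cong C+L+(F+D)$ shows that $L$ begins with $C\cdot\omega$. So $C+L\cong L$, and hence $C+A\cong A$. Symmetrically, $A+D\cong A$. Thus $L\cong A$.

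A limit ordinal $\beta$ is a sum of $\cof(\beta)$ smaller successor ordinals. So by induction on $\beta<\mu^+$, we get $L\cdot(\beta+1)\cong L$ for all $\beta$, and $L\cdot\beta\cong L\cdot\cof(\beta)$ for limit $\beta$. The same holds for the reversed ordinals. Hence $L\cdot(\beta+\beta^*)\cong L\cdot(\theta+\theta^*)\cong L$, where $\theta=\cof(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi$ be as in Proposition \ref{average}. Let $M\in\K_\mu$ be an amalgamation base, and set up Hypothesis \ref{hyp} with $M_0=M$. Fix an infinite regular $\theta\leq\mu$. By Fact \ref{bf}, it is enough to find a model that is both $(\mu,\omega)$-limit and $(\mu,\theta)$-limit over $M$.

\textbf{Case (a).} Put $\delta=\omega\cdot\theta$. We build limit models $M^n_i\geq_\K M$, for $n<\omega$ and $i\leq\delta$, such that:
\begin{enumerate}
\item each row $\langle M^n_i:i\leq\delta\rangle$ is a continuous $\ll$-chain, and $M^n_i\lek M^{n+1}_i$;
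\item $M^{n+1}_{i+1}$ is universal over a base containing $M^n_{i+1}\cup M^{n+1}_i$;
\item $M^{n+1}_i\dnf_{M^n_i}M^n_{i+1}$ and $M^n_{i+1}\dnf_{M^n_i}M^{n+1}_i$.
\end{enumerate}

\emph{The construction.} Take any first row satisfying (1). Given row $n$, we build limit models $N_i$ and automorphisms $g_i$, for $i\leq\delta$, such that $g_i[M^n_i]\lek N_i$ and $g_j$ agrees with $g_i$ on $M^n_i$ for $i<j$. Let $g_0=\operatorname{id}$ and $N_0=M^n_0$. At a successor step, Lemma \ref{twosided} gives $g_{i+1}$ such that $g_{i+1}[M^n_{i+1}]$ and $N_i$ are independent over $g_i[M^n_i]$ in both directions. Let $N_{i+1}$ be a limit model that is universal over a base containing both. At a limit step, take the union of the $N_j$ and apply Fact \ref{monster}(2) to row $n$. Finally put $M^{n+1}_i=g_\delta^{-1}[N_i]$.

\emph{The union is $(\mu,\omega)$-limit.} Let $M^*=\bigcup_nM^n_\delta$. By Lemma \ref{ladder} applied to consecutive rows, $M^{n+1}_\delta$ is rich over $M^n_\delta$. By Proposition \ref{key}, $M^*$ is $(\mu,\omega)$-limit over $M^0_\delta$, and hence over $M$.

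\emph{The union is $(\mu,\theta)$-limit.} For successor $i<\delta$, the column $\langle M^n_i:n<\omega\rangle$ is a $\ll$-chain by (2). So its union $M^\omega_i$ is a limit model. By Lemma \ref{ladder} applied to columns $i$ and $i+1$, the model $M^\omega_{i+1}$ is rich over $M^\omega_i$. By Proposition \ref{key}, $\bigcup_{k<\omega}M^\omega_{i+k}$ is limit over $M^\omega_i$. Hence $M^\omega_i\ll M^\omega_{i+\omega+1}$. It follows that $\langle M^\omega_{\omega\cdot j+1}:j<\theta\rangle$ is a $\ll$-chain. Its union is $M^*$, so $M^*$ is $(\mu,\theta)$-limit over $M$.

\textbf{Case (b).} Take $L$ from Lemma \ref{order}, and let $I=L\cdot(\mu^++(\mu^+)^*)$. Let $I_\alpha\subseteq I$ consist of the first $\alpha$ and the last $\alpha$ copies of $L$. If $\delta<\mu^+$ is a limit and $\alpha<\delta$, then $I_\delta\setminus I_\alpha$ fills the middle gap of $I_\alpha$ and is isomorphic to $L$. So all such $I_\delta$ are isomorphic over $I_\alpha$.

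By categoricity we may identify $\mon$ with $\EM(I)$. Then $M_\delta=\EM(I_\delta)$ for all $\delta$ in some club. Take $\alpha<\delta,\delta'$ in this club, with $\cof(\delta)=\omega$ and $\cof(\delta')=\theta$. Then $M_\delta$ and $M_{\delta'}$ are isomorphic over $M_\alpha$, and hence over $M$. So $M_\delta$ is as required.

\textbf{The last assertion.} By categoricity, any two amalgamation bases in $\K_\mu$ embed in a common model, and therefore in a common amalgamation base in $\K_\mu$. A limit model over the latter is limit over copies of both. Now apply the first assertion.
\end{proof}

\section{Applications}\label{apps}

In this section $\K$ is an AEC with no maximal models, and $\chi<H_1$ is given by Theorem \ref{main}. We say that \emph{uniqueness holds in $\mu$} if the conclusion of that theorem holds. We first obtain \cite[Theorem 3.3.7]{shvi} for regular $\lambda$ and $\mu\geq\chi$, under its original hypotheses.

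\begin{corollary}\label{sv}
Assume GCH. Suppose $\K$ is categorical in $\lambda$, $\chi\leq\mu<\lambda$, and $\mathrm{WD}_\mu$ holds. If $\lambda$ is regular, or if $\mu^+<\cof(\lambda)$, then uniqueness holds in $\mu$.
\end{corollary}

\begin{proof}
By Fact \ref{svfact}, $\K$ is nicely stable in $\mu$. If $\lambda=\mu^+$, apply Theorem \ref{main}(b). Otherwise $\mu^+<\cof(\lambda)$, so $\lambda^{\mu^+}=\lambda$ by GCH, and Theorem \ref{main}(a) applies.
\end{proof}

For the cardinal just below $\lambda$, Theorem \ref{main}(b) needs no lower bound. So uniqueness follows from categoricity in $\mu^+$, $2^\mu=\mu^+$ and $\mathrm{WD}_\mu$ for every $\mu\geq\LS(\K)$. This includes $\mu=\LS(\K)$ and limit cardinals $\mu$, which are not covered in \cite{bvv}.

When $\lambda$ is large enough, its cofinality is irrelevant. The main theorem of \cite{oai1} gives, for each infinite $\kappa$, a cardinal $\Lambda(\kappa)$ with the following property: an AEC with L\"owenheim--Skolem number at most $\kappa$ that is categorical in one cardinal $\geq\Lambda(\kappa)$ is categorical in all of them. We use it only in the next corollary.

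\begin{corollary}\label{large}
Suppose $\K$ is categorical in some $\lambda\geq\Lambda(\LS(\K))$. Then uniqueness holds in every $\mu\geq\chi$ such that $2^\mu=\mu^+$ and $\mathrm{WD}_\mu$ holds.
\end{corollary}

\begin{proof}
$\K$ is categorical in $\lambda'=\lambda^{\mu^+}$, and $(\lambda')^{\mu^+}=\lambda'$. Apply Fact \ref{svfact} and Theorem \ref{main}(a).
\end{proof}

The assumptions $\mu\geq\chi$ and $\lambda^{\mu^+}=\lambda$ were used only to prove Proposition \ref{average}. A positive answer to the following question would therefore give the remaining cases of \cite[Theorem 3.3.7]{shvi}.

\begin{question}
Does the conclusion of Proposition \ref{average} follow from Hypothesis \ref{hyp} alone?
\end{question}

\end{document}
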